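\documentclass[10pt,reqno]{amsart}
\usepackage{a4wide,amssymb,amsmath,mathrsfs}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{remark}[proposition]{Remark}
\newtheorem{example}[proposition]{Example}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\hG}{\widehat{\mathbb{G}}}
\newcommand{\vt}{\,\bar{\otimes}\,}
\newcommand{\id}{\mathrm{id}}
\newcommand{\sB}{\mathscr{B}}
\newcommand{\sZ}{\mathscr{Z}}
\newcommand{\bL}{\mathbf{L}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Ad}{Ad}
\numberwithin{equation}{section}
\title[Cosets and central idempotent functionals]{Cosets and central idempotent functionals for locally compact quantum groups}
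\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove quantum versions of the Cohen--Host idempotent theorem. On an arbitrary compact quantum group, of Kac type or not, the central idempotent functionals are classified in terms of finite linear combinations of coset functions. The same classification holds on every locally compact quantum group for idempotents in the linear span of central states. For a general central idempotent we show that its Fourier transform is constant on the cosets of an open quantum subgroup of the dual, and that its translates generate a $\mathrm C^*$-algebra built from finitely many discrete quantum spaces. An example shows that in the non-compact case a central idempotent need not lie in the span of central states.
\end{abstract}
\maketitle

\section*{Introduction}

By the theorem of Cohen \cite{Cohen} and Host \cite{Host}, every idempotent in the Fourier--Stieltjes algebra of a locally compact group is a finite linear combination of characteristic functions of open cosets. The single cosets are the idempotents of norm one \cite{IS}. The dual problem, to describe idempotent measures on a non-abelian group, is harder (see \cite{Salmi}), and it is natural to ask that the measure be central. Rider \cite{Rider} treated central idempotents on a class of compact groups which includes the connected ones.

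For locally compact quantum groups the norm one theory is well developed. Idempotent states correspond to group-like projections preserved by the scaling group \cite{FK}. Contractive idempotents were studied in \cite{NSSS}, and Kasprzak \cite{Kas} identified them with the scaling invariant shifts of such projections. He also showed that these shifts are the scaling invariant atoms of coideals. Here we drop the restriction on the norm and look for the counterpart of the Cohen--Host theorem itself.

Shifts do not suffice for this. On $SU(2)$ the absolutely continuous part of a linear combination of contractive idempotents is a multiple of the Haar measure \cite{Gr}, so the idempotent attached to the defining representation is missed. We therefore replace atoms by finite-dimensional summands.

Let $\GG$ be a locally compact quantum group \cite{KV}. We follow the conventions of \cite{Kas}, but work mostly on the dual side. Thus $M=L^\infty(\hG)$, $N=L^\infty(\GG)$, $L=L^2(\GG)$, and the symbols $\Delta$, $R$, $\tau$, $S=R\tau_{-i/2}$ refer to $\hG$. Let $W\in M\vt N$ be the multiplicative unitary and $\mathbb W\in \mathrm M(C_0(\hG)\otimes C_0^u(\GG))$ its half-lift. The Fourier transform $\omega\mapsto P_\omega=(\id\otimes\omega)(\mathbb W)$ is an injective homomorphism $C_0^u(\GG)^*\to M$ with weakly dense range. Hence $\omega$ is a central idempotent if and only if $P_\omega$ is a projection in the centre $Z(M)$.

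\begin{definition}\label{cosetdef}
A \emph{discrete $\hG$-space} is a von Neumann algebra $D=\prod_yB(H_y)$ with an action $\alpha:D\to M\vt D$ and positive non-singular operators $\rho_y$ on $H_y$ such that
\[\Tr(\rho_y^{-1})=1,\qquad \alpha\circ\tau^D_t=(\tau_t\otimes\tau^D_t)\circ\alpha,\qquad\text{where }\tau_t^D=\textstyle\prod_y\Ad\rho_y^{it}.\]
On finite-dimensional summands put $m(x)=\sum_y\Tr(\rho_yx_y)$. If $e,f\in D$ are central projections with $De$ and $Df$ finite-dimensional, we call
\[c(e,f)=(\id\otimes m)\bigl((1\otimes f)\alpha(e)\bigr)\in M\]
a \emph{coset function}. It is \emph{spherical} if $c(e,e)$, $c(e,f)$ and $c(f,f)$ belong to $Z(M)$.
\end{definition}

For $D=\ell^\infty(G/H)$ and two points $e,f$, the function $c(e,f)$ is the characteristic function of an open coset. For a shift $Q$ of a group-like projection $P$, the identity $\Delta(Q)(1\otimes P)=Q\otimes P$ of \cite{Kas} is the same formula for two atoms. Our main results are the following.

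\begin{main}\label{A}
Let $\omega\ne0$ be a central idempotent functional on a locally compact quantum group $\GG$, and let $P=P_\omega$.
\begin{enumerate}
\item The $\mathrm C^*$-algebra generated by the elements $(\nu\otimes\id)\Delta(P)$, $\nu\in M_*$, has a translation invariant composition series of length at most $4\|\omega\|^2$. Each subquotient is the algebra $\bigoplus_yK(H_y)$ of a discrete $\hG$-space.
\item There is a central group-like projection $p\in M$ with $\Delta(P)(1\otimes p)=P\otimes p$.
\item $P$ is a norm limit of linear combinations of elements $(\id\otimes\theta)\alpha(x)$, where $x$ is a finite rank element of a discrete $\hG$-space and $\theta$ is a normal functional.
\end{enumerate}
\end{main}

\begin{main}\label{B}
Let $\GG$ be a locally compact quantum group. A projection in $L^\infty(\hG)$ is the Fourier transform of a linear combination of central states if and only if it is a finite linear combination of spherical coset functions.
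\end{main}

\begin{main}\label{C}
Let $\GG$ be a compact quantum group. A central projection in $\ell^\infty(\hG)$ is the Fourier transform of a bounded functional on $C^u(\GG)$ if and only if it is a finite linear combination of spherical coset functions.
\end{main}

Central group-like projections correspond to open quantum subgroups \cite[Theorem 4.3]{KKS}, and they are Fourier transforms of idempotent states \cite{FK}. So by Theorem \ref{A}(2), $\GG$ has a central idempotent other than $0$ and the counit exactly when $\hG$ has a proper open quantum subgroup.

If $\GG$ is a group or the dual of a group, every central functional is a combination of central states. In the first case Theorem \ref{B} covers all central idempotent measures. In the second case it is the Cohen--Host theorem: a group permutes the blocks of $D$ with open stabilizers, so coset functions are combinations of open cosets. The hypothesis on central states cannot be removed from Theorem \ref{B} (Example \ref{tree}). For the remaining central idempotents we prove only Theorem \ref{A}, and we do not know whether the limit in part (3) can be replaced by a finite sum.

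Section \ref{S1} attaches a column of translates to an idempotent. Section \ref{S2} establishes a spectral gap and deduces Theorem \ref{A}. Sections \ref{S3} and \ref{S4} deal with coset functions and with the adjoint action of $\GG$. Theorems \ref{B} and \ref{C} are proved in Section \ref{S5}. The plan of removing limits of translates one after another, starting from those of least norm, comes from It\^o and Amemiya \cite{IA} and from Host \cite{Host}. Lemma \ref{braid} adapts the link between central states and the Drinfeld double found in \cite{DFY}.

We finish with some notation. Inner products are linear on the right. A \emph{corepresentation} is a unitary $V\in M\vt B(H)$ with $(\Delta\otimes\id)V=V_{13}V_{23}$. We write $v^*Vw\in M$ for its coefficients. We use the following standard facts \cite{Ku,KV}:
\begin{itemize}
\item $V=(\id\otimes\pi)(\mathbb W^*)$ for a non-degenerate representation $\pi$ of $C_0^u(\GG)$, and the slices $V_\nu=(\nu\otimes\id)V$ are dense in the range of $\pi$ (cyclic vectors refer to $\pi$);
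\item $V\in\mathrm M(C_0(\hG)\otimes K(H))$ and $S(v^*Vw)=v^*V^*w$;
\item $\bar V=(R\otimes\top)V$ is a corepresentation on $\bar H$, where $\top$ is the transpose.
\end{itemize}
Let $\sB$ be the algebra of all coefficients, and let $\sZ$ be the subalgebra spanned by the central elements of the form $\xi^*V\xi$. A projection is a Fourier transform if and only if it lies in $\sB$. It is the transform of a combination of central states if and only if it lies in $\sZ$. Finally put $U=W^*$ and
\[x*\nu=(\nu\otimes\id)\Delta(x)\quad(\nu\in M_*),\qquad \gamma(x)=U(x\otimes1)U^*,\qquad\gamma_\nu=(\id\otimes\nu)\gamma\quad(\nu\in N_*).\]
We call $x*\nu$ a \emph{translate} of $x$. An element $z\in M$ is central if and only if $\gamma(z)=z\otimes1$, and then
\begin{equation}\label{cent}(\id\otimes\gamma)\Delta(z)=U_{13}^*\Delta(z)_{12}U_{13}.\end{equation}

\section{Columns of translates}\label{S1}

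Given a corepresentation $V$ on $H$ with a cyclic vector $\xi$, put $b_v=v^*V\xi$. The antilinear map $v\mapsto b_v$ is injective. For an orthonormal basis $(e_i)$ of $H$ we write $b_i=b_{e_i}$ and regard $b=(b_i)=V(1\otimes\xi)$ as a column.

\begin{lemma}\label{braid}
Suppose that $b_\xi$ is central. Then there is a unitary representation $X\in B(H)\vt N$ of $\GG$ such that $\gamma_\nu(b_v)=b_{X_\nu^*v}$, where $X_\nu=(\id\otimes\nu)X$. If $b_\eta$ is also central and $\xi'$ is the projection of $\xi$ onto the cyclic subspace $H_\eta$ of $\eta$, then $b_{\xi'}$ is central.
\end{lemma}
\begin{proof}
By the cancellation law in $C_0^u(\GG)$, the subspace $v\otimes L$ generates $H_v\otimes L$ under each of the corepresentations $V_{12}U_{13}$ and $U_{13}V_{12}$. Centrality of $b_\xi$ says that they have the same coefficients on $\xi\otimes L$. So there is a unitary $X$ on $H\otimes L$ which fixes $\xi\otimes L$ pointwise and satisfies $X_{23}V_{12}U_{13}=U_{13}V_{12}X_{23}$. Applying this to $\xi$ gives $\gamma(b)=Xb$, which is the stated formula.

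Since $v\mapsto b_v$ is injective and $\gamma_{\nu*\nu'}=\gamma_{\nu'}\gamma_\nu$, we get $X\in B(H)\vt N$ and $X_{\nu*\nu'}=X_\nu X_{\nu'}$. Moreover $b_v$ is central exactly when $X$ fixes $v\otimes L$ pointwise. If $b_\eta$ is central, $X$ therefore maps $H_\eta\otimes L$ onto itself, and so it fixes $\xi'\otimes L$ pointwise.
\end{proof}

\begin{definition}
A \emph{frame} of a non-zero central projection $P\in\sB$ is a corepresentation $V$ with two cyclic vectors $\xi,\eta$ such that $\|\eta\|=1$, $b_\eta=P$, and the element $u=b_\xi$ is fixed by $R$ and by $\tau$. The frame is \emph{central} if $u\in Z(M)$.
\end{definition}

\begin{lemma}\label{frame}
Every non-zero central projection $P=P_\omega$ has a frame with $\|\xi\|^2\le2\|\omega\|^2$. If $P\in\sZ$, it has a central frame.
\end{lemma}
\begin{proof}
The map $t\mapsto\tau_t(P)$ is strictly continuous, and in each irreducible representation of $C_0(\hG)$ it takes values in $\{0,1\}$. So $P$ and $\omega$ are scaling invariant.

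Write $P=\eta^*V\xi$ with $\|\eta\|=1$ and $\|\xi\|=\|\omega\|$. The vector functional $\mu$ of $\xi$ satisfies $|\omega(a)|^2\le\mu(aa^*)$. If $P\in\sZ$, the same inequality holds for some central $\mu\ge0$. By the Markov--Kakutani theorem we may take $\mu$ scaling invariant without increasing its norm or losing centrality. The GNS construction now gives $P=\eta^*V\xi$ with $\xi$ cyclic and $\|\eta\|\le1$. It also gives a unitary group $(d_t)$, fixing $\xi$ and $\eta$ and normalizing the slices of $V$, with
\begin{equation}\label{dt}\tau_t(b_v)=b_{d_tv}.\end{equation}
Cut down to $H_\eta$. Then $u$ stays $\tau$-invariant, and by Lemma \ref{braid} it stays central if it was central.

From $S(\xi^*Vv)=b_v^*$ we get $R(\xi^*Vv)=\tau_{i/2}(b_v^*)$. In particular $\bar\eta^*\bar V\bar\xi=R(\xi^*V\eta)=P$. Restrict $V\oplus\bar V$ to the cyclic subspace of $\xi\oplus\bar\xi$. This replaces $u$ by $u+R(u)$. The projections of $\eta\oplus0$ and $0\oplus\bar\eta$ onto this subspace both represent $P$. Hence they coincide, and their common value is cyclic. It remains to normalize it and rescale $\xi$.
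\end{proof}

Fix a frame of $P$. Formula \eqref{dt} holds for it, and $u=u^*$. Since $R(u)=u$, the pairs $(V,\xi)$ and $(\bar V,\bar\xi)$ are equivalent. So there is an antiunitary $j$ on $H$ with
\begin{equation}\label{sym}R(\xi^*Vv)=\tau_{i/2}(b_v^*)=b_{jv}.\end{equation}

Let $A=A(P)$ be the $\mathrm C^*$-algebra generated by the translates of $P$. We have $b_v*\nu=b_{V_\nu^*v}$ and $\eta$ is cyclic. Thus the translates of $P$ form a self-adjoint dense subspace of $\{b_v:v\in H\}$. It follows that $A$ contains $P$ and $u$, that polynomials in the $b_v$ are dense in $A$, and that $A$ is stable under $\tau$.

For $c\in C_0(\hG)$ the row $(c\otimes v^*)V$ is a norm limit of finite rows over $C_0(\hG)$. Hence $(c\otimes1)\Delta(b_v)\in C_0(\hG)\otimes A$, and the same follows for $(c\otimes1)\Delta(a)$ and $\Delta(a)(c\otimes 1)$ for all $a\in A$. So $A$ is stable under translations, and each representation $\pi$ of $A$ gives a representation $\pi^\sharp=(\id\otimes\pi)\Delta$ of $A$ in $M\vt B(H_\pi)$. Put $h_\pi=\sum_i\pi(b_i)^*\pi(b_i)\le\|\xi\|^2$. Then
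\begin{equation}\label{sharp}\pi^\sharp(b)=V_{13}\pi(b)_{23},\qquad h_{\pi^\sharp}=1\otimes h_\pi,\qquad (\pi^\sharp)^\sharp=(\Delta\otimes\id)\pi^\sharp.\end{equation}

\begin{lemma}\label{scalar}
\begin{enumerate}
\item If $1\otimes x\in\pi^\sharp(A)''$, then $x\in\pi(A)'$. In particular $h_\pi$ is central in $\pi(A)''$. For a non-zero irreducible representation $y$, $h_y$ is a number, and $h_y\ge1$.
\item Let $s\ge1$ and $\|h_\pi\|,\|h_{\pi'}\|\le s$. If $\sum_i\pi'(b_i)^*T\pi(b_i)=sT$, then $T$ intertwines $\pi$ and $\pi'$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The element $1\otimes x$ commutes with $\pi^\sharp(P)$, whose slices generate $\pi(A)$. If $y\neq0$, then $0\ne y^\sharp(P)\le h_y$.

(2) By \eqref{sharp}, $1\otimes T$ satisfies the same equation for $\pi^\sharp$ and $\pi'^\sharp$. So does $T'=\pi'^\sharp(P)(1\otimes T)(1-\pi^\sharp(P))$, because $P$ is central. Choose the basis to contain $\eta$. The corresponding term of the sum vanishes, whence $s\|T'\|\le\sqrt{(s-1)s}\,\|T'\|$ and $T'=0$. The opposite corner vanishes for the same reason. Thus $\pi'^\sharp(P)(1\otimes T)=(1\otimes T)\pi^\sharp(P)$, and we take slices.
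\end{proof}

\section{From central idempotents to discrete quantum spaces}\label{S2}

\begin{lemma}\label{gap}
Let $\mathcal P\subset\mathcal H$ be Hilbert spaces, $Z\in B(\mathcal P)$ and $0<r<t$. Suppose that $Z-t$ is a norm limit of operators $\Theta:\mathcal P\to\mathcal H$ with $\|\Theta Z^n\|=O(r^n)$. Then $t^{-n}Z^n$ converges in norm.
\end{lemma}
\begin{proof}
If $(f_k)$ is an approximate eigenvector for $\lambda$ with $|\lambda|>r$, then $\Theta f_k\to0$ for each $\Theta$, so $\lambda=t$. Boundary points of the spectrum are approximate eigenvalues. Hence the spectrum lies in $\{|\lambda|\le r\}\cup\{t\}$. For $f$ in the Riesz subspace at $t$ we have $\|\Theta f\|\le Cr^n\|Z^{-n}f\|\to0$. So $Z=t$ on that subspace.
\end{proof}

The next proposition is the key step. In its proof, Lemma \ref{scalar}(1) turns an estimate at a single vector into a norm estimate.

\begin{proposition}\label{key}
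Let $y$ be a non-zero irreducible subrepresentation of a representation $\pi$ of $A$, with $\|h_\pi\|<h_y+\frac12$. Put $\sigma=\pi^\sharp$.
\begin{enumerate}
\item $\sigma(A)$ has an ideal isomorphic to $K(H_y)$, and the corresponding irreducible representation of $A$ is $y$.
\item The powers of the map $\Psi(T)=(h_y+1)^{-1}\bigl(T+\sum_iy(b_i)^*Ty(b_i)\bigr)$ on $B(H_y)$ converge in norm to $\theta(\cdot)1$, for a normal state $\theta$.
\end{enumerate}
\end{proposition}
\begin{proof}
Adjoin a unit to $A$, extend all representations unitally, and add the trivial corepresentation to $V$. The column $b$ acquires one more entry, equal to $1$. Put
\[t=h_y+1,\qquad\beta=\sqrt{t+1/2},\qquad r=\beta\sqrt{t-1/2}<t.\]
For a word $w=(i_1,\dots,i_n)$ let $b_w=b_{i_1}\cdots b_{i_n}$. The column $(b_w)_{|w|=n}$ satisfies \eqref{sharp} with $V^{\otimes n}$ in place of $V$.

\emph{Step 1: a Hilbert space of elements of $\sigma(A)+\CC1$.} Let $\mathcal F$ be the space of the corepresentation $\mathcal V=\bigoplus_{n\ge0}V^{\otimes n}$. The formal column $d=(\beta^{-|w|}b_w)_w$ is bounded in the representations $\sigma$ and $y$, with tails tending to $0$ in norm. Let $\mathcal K=\{v^*\sigma(d):v\in\mathcal F\}$, with the quotient Hilbert norm. Concatenation of words gives
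\begin{equation}\label{row}\Bigl\|\sum_i\sigma(b_i)k_i\Bigr\|_{\mathcal K}^2\le\beta^2\sum_i\|k_i\|^2_{\mathcal K},\qquad\Bigl\|\sum_ik_i\sigma(b_i)\Bigr\|_{\mathcal K}^2\le\beta^2\sum_i\|k_i\|^2_{\mathcal K}.\end{equation}
Let $\mathcal N=\{v:v^*\sigma(d)=0\}$. Applying $\Delta\otimes\id$ and slicing, we see that $\mathcal N$ is stable under all $\mathcal V_\nu^*$. So the projection $\Pi$ onto $\mathcal N^\perp$ commutes with $\mathcal V$. If $v\in\mathcal N$, then $v^*y^\sharp(d)=0$, that is, $(\mathcal V_\nu^*v)^*y(d)=0$ for all $\nu$. By non-degeneracy $v^*y(d)=0$. Thus $v^*\sigma(d)\mapsto v^*y(d)$ is a well defined bounded map $\mathcal K\to B(H_y)$.

By \eqref{row} the formula
\[\bL(k\otimes\bar\zeta)=\sum_i\sigma(b_i)k\otimes\overline{y(b_i)\zeta}\]
defines a bounded operator on $\mathcal H=\mathcal K\otimes\bar H_y$. For $T\in B(H_\sigma,H_y)$ put $(k\otimes\bar\zeta)[T]=\zeta^*Tk$. This extends to a bounded pairing which separates the points of $\mathcal H$, and
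\[(\bL x)[T]=x[\Phi(T)],\qquad\text{where }\Phi(T)=\sum_iy(b_i)^*T\sigma(b_i).\]

\emph{Step 2: for a polynomial $f=\sum f_nz^n$, the number $\|f\|:=\|f(\bL)(1\otimes\bar\zeta)\|$ is the same for all unit vectors $\zeta\in H_y$.} Indeed, it equals $\|\Pi c\zeta\|$, where $c$ is the column $(\bar f_{|w|}\beta^{|w|}y(b_w))_w$. The same column for $y^\sharp$ is $c^\sharp=\mathcal Vc$. Therefore $1\otimes c^*\Pi c=(c^\sharp)^*\Pi c^\sharp\in y^\sharp(A)''$, and $c^*\Pi c$ is a scalar by Lemma \ref{scalar}(1).

The operator $\bL$ commutes with right multiplication in $\mathcal K$. Together with \eqref{row} this gives
\begin{equation}\label{mult}\Bigl\|f(\bL)\sum_{|w|=n}\sigma(b_w)\otimes\bar\zeta_w\Bigr\|\le\beta^n\|f\|\Bigl(\sum_w\|\zeta_w\|^2\Bigr)^{1/2}.\end{equation}

\emph{Step 3: commutators decay.} Put $x(a,\zeta)=\sigma(a)\otimes\bar\zeta-1\otimes\overline{y(a)^*\zeta}$ for $a=b_v$. We claim that if $a$ is a translate of $P$, then
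\begin{equation}\label{decay}\|f(\bL)\bL^nx(a,\zeta)\|\le Cr^n\|f\|,\end{equation}
with $C$ independent of $f$ and $n$.

Write $a=P*\nu$ with $\nu=\langle\Omega,\cdot\,\Omega'\rangle$. Then $(\bL^nx(a,\zeta))[T]=\zeta^*\bigl(\Phi^n(T)\sigma(a)-y(a)\Phi^n(T)\bigr)$ is the difference, for $P'=P$ and $P'=1-P$, of the expressions
\[(\Omega\otimes\zeta)^*y^\sharp(1-P')\bigl(1\otimes\Phi^n(T)\bigr)\sigma^\sharp(P')(\Omega'\otimes1).\]
By \eqref{sharp}, this expression equals
\[\sum_{|w|=n}\bigl(y^\sharp(b_w(1-P'))(\Omega\otimes\zeta)\bigr)^*(1\otimes T)\,\sigma^\sharp(b_wP')(\Omega'\otimes1).\]
Choose the orthonormal basis so that $b_0=(1-P)/\sqrt2$ if $P'=P$, and $b_0=P$ otherwise. As $P'$ is central and $b_0P'=0$, words containing the letter $0$ do not contribute. As $b_0^*b_0\ge\frac12(1-P')$, the sum over the other words satisfies
\[\sum_w\|y^\sharp(b_w(1-P'))(\Omega\otimes\zeta)\|^2\le(t-\tfrac12)^n\|\Omega\otimes\zeta\|^2.\]
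Now $P'=b_v$ with $\|v\|\le\sqrt2$. So $\sigma^\sharp(b_wP')$ is the entry at $e_w\otimes v$ of the column $V^{\otimes(n+1)}(\sigma(b_{w'}))_{|w'|=n+1}$. The unitary $V^{\otimes(n+1)}$ commutes with $T$ and can be absorbed into the vector on the left. We obtain
\[\bL^nx(a,\zeta)=\sum_{|w|=n+1}\sigma(b_w)\otimes\bar\zeta_w,\qquad\sum_w\|\zeta_w\|^2\le C'(t-\tfrac12)^n.\]
Now \eqref{decay} follows from \eqref{mult}.

\emph{Step 4: convergence.} Fix a unit vector $\zeta_0$. Let $\mathcal P$ be the closure of the set of vectors $f(\bL)(1\otimes\bar\zeta_0)$ and let $Z=\bL|_{\mathcal P}$. We have
\[(\bL-t)(1\otimes\bar\zeta_0)=\sum_ix(b_i,y(b_i)\zeta_0).\]
By \eqref{mult}, every square summable family $(\zeta_i)$ satisfies
\[\Bigl\|f(\bL)\sum_ix(b_i,\zeta_i)\Bigr\|\le(\beta+\sqrt t)\|f\|\Bigl(\sum_i\|\zeta_i\|^2\Bigr)^{1/2}.\]
Also $x(1,\zeta)=0$, and the vectors $v$ for which $b_v$ is a translate of $P$ are dense in $H$. Hence $Z-t$ is a norm limit of operators $\Theta:f(\bL)(1\otimes\bar\zeta_0)\mapsto f(\bL)x$, where $x$ is a finite sum of vectors to which \eqref{decay} applies. By Lemma \ref{gap} and Step 2, $t^{-n}\bL^n(1\otimes\bar\zeta)$ converges uniformly for $\|\zeta\|\le1$.

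Apply the map $\mathcal K\to B(H_y)$ of Step 1 and pair with $T\in B(H_y)$. It follows that $\Psi^n$ converges in norm. By \eqref{decay} the range of the limit commutes with $y(A)$. This proves (2). Since $\Psi(1)=1$, it also shows that the limits in $\mathcal H$ are not all zero. So for a suitable $\zeta'\in H_y$ the linear map
\[\iota(\zeta)=\lim_nt^{-n}\sum_{|w|=n}\langle\zeta',y(b_w)\zeta\rangle\,\sigma(b_w)^*\]
from $H_y$ to $\sigma(A)+\CC1$ is bounded and non-zero. By \eqref{decay}, $\sigma(a)\iota(\zeta)=\iota(y(a)\zeta)$ for the translates $a$ of $P$, and hence for all $a\in A$. In particular $\iota$ takes values in $\sigma(A)$. By Schur's lemma $\iota(\zeta_1)^*\iota(\zeta_2)=\langle\zeta_1,\zeta_2\rangle g$ for a fixed operator $g$. Thus $x=\iota(\zeta_0)\iota(\zeta_0)^*\ne0$ satisfies $x\sigma(a)x=\langle\zeta_0,y(a)\zeta_0\rangle x^2$. So $x$ is a multiple of a minimal projection, and the ideal it generates is as in (1).
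\end{proof}

Let $\pi_t$ be the direct sum of the irreducible representations $y$ of $A$ with $h_y\le t$, and let $J_t=\ker\pi_t$. A representation $\pi$ vanishes on $J_t$ if and only if $\|h_\pi\|\le t$. We have $J_t=A$ for $t<1$ and $J_t=0$ for $t\ge\|\xi\|^2$.

\begin{theorem}\label{strat}
\begin{enumerate}
\item $J_t=\ker\pi_t^\sharp$, and this ideal is stable under translations and under $\tau$.
\item $J_{t-1/2}/J_t=\bigoplus K(H_y)$, the sum running over the irreducible $y$ with $t-\frac12<h_y\le t$.
\item For each irreducible $y$ there is $\rho_y$ with $y\circ\tau_s=\Ad\rho_y^{is}\circ y$ and $\Tr(\rho_y^{-1})=1$.
\end{enumerate}
\end{theorem}
\begin{proof}
By \eqref{sharp}, $\pi_t^\sharp$ vanishes on $J_t$. Proposition \ref{key} with $\pi=y$ shows that $\ker y^\sharp\subset\ker y$. Together with \eqref{dt} this gives (1). Proposition \ref{key} with $\pi=\pi_t$ shows that every irreducible representation of $J_{t-1/2}/J_t$ comes from an ideal of compact operators. This gives (2).

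The continuous action $\tau$ preserves each summand in (2), so on $H_y$ it is implemented by a group $\rho^{is}$. For $\zeta$ in the domain of $\rho^{-1/2}$, formula \eqref{sym} gives
\[\sum_i\|\rho^{-1/2}y(b_i)^*\zeta\|^2=\sum_i\|y(b_{je_i})\rho^{-1/2}\zeta\|^2=h_y\|\rho^{-1/2}\zeta\|^2.\]
Thus the weight $\Tr(\rho^{-1}\cdot)$ takes the same finite value on all the operators $\Psi^n(\zeta\zeta^*)$. Choose $\zeta$ with $\theta(\zeta\zeta^*)>0$. By Proposition \ref{key}(2), $\Psi^n(\zeta\zeta^*)$ is invertible for large $n$. Hence $\Tr(\rho^{-1})<\infty$, and we normalize.
\end{proof}

\begin{remark}\label{disc}
Let $\sigma=\pi^\sharp$ and $s\geq0$, and suppose that $\sigma(J_s)$ is a $c_0$-sum of algebras of compact operators. The unit of its weak closure $D$ is the spectral projection of $h_\sigma$ for $(s,\infty)$, which is invariant under $\alpha=\Delta\otimes\id$. By Theorem \ref{strat}, $D$ is a discrete $\hG$-space, with $\alpha\circ\sigma=\sigma^\sharp$ and $\tau_t^D\circ\sigma=\sigma\circ\tau_t$ on $J_s$.
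\end{remark}

\begin{proof}[Proof of Theorem \ref{A}]
(1) Take a frame with $\|\xi\|^2\le2\|\omega\|^2$ and use the ideals $J_{k/2}$, $k\ge1$.

(2) The proof of Proposition \ref{key} also applies to the counit. That is, we take the scalar column $y(b)=\xi$ and let $y^\sharp=\sigma$ be the identity representation; up to the construction of $\iota$, the symbol $y$ is only evaluated on the $b_v$ and on words. We obtain a non-zero $x\in M$ with $(P*\nu)x=\nu(P)x$ for all $\nu$. So the largest projection $p\in M$ with $Y(1\otimes p)=0$, where $Y=\Delta(P)-P\otimes1$, is non-zero.

The condition on $p$ means $V(p\otimes\xi)=p\otimes\xi$, or equivalently $up=\|\xi\|^2p$. Hence $p\in A''$, and $\Delta(a)(1\otimes p)=a\otimes p$ for all $a\in A''$. Thus $p$ is group-like. By \eqref{cent}, $U_{23}Y_{12}U_{23}^*=U_{13}^*Y_{12}U_{13}$, so $p_2U_{23}Y_{12}=0$. The slices of $U$ are weakly dense in $M$, and maximality gives $px=pxp$ for all $x\in M$. So $p$ is central.

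(3) The subspaces $H_k=\{v:b_v\in J_{k/2}\}$ are invariant under $V$ and decrease from $H$ to $0$ in finitely many steps. Let $\xi_k,\eta_k$ be the components of $\xi,\eta$ in $H_{k-1}\ominus H_k$. Then $R(P)=\xi^*V\eta=\sum_k\xi_k^*V\eta_k$. Put $\sigma=\pi_{k/2}^\sharp$. The vectors $\theta(\sigma(b))\in H$, for normal functionals $\theta$, are dense in $H_k^\perp$, which contains $\eta_k$. Moreover
\[\xi_k^*V\theta(\sigma(b))=(\id\otimes\theta)\alpha(\sigma(b_{\xi_k})),\]
and $\sigma(b_{\xi_k})$ is a compact element of a discrete $\hG$-space. This proves (3) for $R(P)$. Now exchange the roles of $P$ and $R(P)$.
\end{proof}

\section{From coset functions to functionals}\label{S3}

\begin{proposition}\label{coset}
Let $D$ be a discrete $\hG$-space.
\begin{enumerate}
\item Every coset function belongs to $\sB$, and $R(c(e,f))=c(f,e)$.
\item Every spherical coset function belongs to $\sZ$.
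\item If $D$ is finite-dimensional, then $(\id\otimes m)\alpha=m(\cdot)1$.
\end{enumerate}
\end{proposition}
\begin{proof}
By Vaes \cite{Vaes} there is a canonical corepresentation $Y$ on the standard space $L^2(D)$ with $\alpha(x)=Y^*(1\otimes x)Y$. Its construction does not depend on the choice of a weight, and $(\tau_t,\tau_t^D)$ is an automorphism of the action. Hence $(\tau_t\otimes\Ad v_t)Y=Y$, where $v_t$ is the standard implementation of $\tau_t^D$.

Let $F$ be a finite-dimensional summand of $D$. Choose an orthonormal basis $(\epsilon_i)$ of $L^2(F)$, adapted to the blocks, with $v_t\epsilon_i=\lambda_i^{it}\epsilon_i$. Since $\Tr(\rho_y^{-1})=1$, we have $m(x)=\sum_i\lambda_i\langle\epsilon_i,x\epsilon_i\rangle$. From $\tau_t(Y_{ij})=(\lambda_j/\lambda_i)^{it}Y_{ij}$ and $S(Y_{ij})=(Y_{ji})^*$ we get $(Y_{ji})^*=(\lambda_j/\lambda_i)^{1/2}\bar Y_{ji}$. Let $\mathcal Y$ be the tensor product of $\bar Y$ and $Y$, and put $\Omega(x)=\sum_j\lambda_j^{1/2}\bar\epsilon_j\otimes x\epsilon_j$. Then $\langle\Omega(x),\Omega(x')\rangle=m(x^*x')$. For $x\in F$ and a central projection $f\in F$,
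\[(\id\otimes m)\bigl((1\otimes f)\alpha(x)\bigr)=\sum_{f\epsilon_i=\epsilon_i}\sum_{j,k}\lambda_i(Y_{ji})^*x_{jk}Y_{ki}=\Omega(x^*)^*\mathcal Y\,\Omega(f).\]
Thus $c(e,f)=\Omega(e)^*\mathcal Y\,\Omega(f)$. It is positive and $\tau$-invariant, and $S(c(e,f))=c(f,e)^*$. This gives (1), and (2) follows by polarization. If $F=D$, then $c(1,1)=\|\Omega(1)\|^21$. So $\Omega(1)$ is an invariant vector, which gives (3).
\end{proof}

\section{The adjoint action}\label{S4}

In this section $A=A(P)$, and we are in one of the following cases:
\begin{itemize}
\item[(Z)] $P\in\sZ$ and its frame is central;
\item[(C)] $\GG$ is compact.
\end{itemize}

In case (Z) we have $\gamma(b)=Xb$ by Lemma \ref{braid}, and we can argue with $X$ as we did with $V$.

In case (C), let $\mathcal A$ be the $*$-algebra generated by the translates $P*\nu$ with $\nu$ finitely supported. By \eqref{cent}, $\gamma(\mathcal A)\subset\mathcal A\odot\mathrm{Pol}(\GG)$. Let $\mathbf h$ be the Haar state. On a finite-dimensional subspace of $\mathrm{Pol}(\GG)$ the counit has the form $\mathbf h(x\,\cdot)$. So each $a\in\mathcal A+\CC1$ satisfies $a=\gamma_{\mathbf h(x\,\cdot)}(a)$ for some $x\in\mathrm{Pol}(\GG)$. By the Cauchy--Schwarz inequality,
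\begin{equation}\label{PP}a^*a\le K_aE(a^*a)\end{equation}
for a constant $K_a$, where $E=\gamma_{\mathbf h}$ is a conditional expectation of $M$ onto $Z(M)$.

In both cases we conclude the following.
\begin{itemize}
\item $A$ is \emph{$\gamma$-stable}, that is, stable under all $\gamma_\nu$.
\item Each representation $\pi$ of $A$ gives a representation $\pi^\gamma=(\pi\otimes\id)\gamma$. In case (Z), $h_{\pi^\gamma}=h_\pi\otimes1$.
\item For $a$ in a dense subspace of $A$, the closure of $\{\gamma_\nu(a):\nu\in N_*\}$ contains $a$.
\end{itemize}
Moreover $(\Delta\otimes\id)U=U_{13}U_{23}$ implies
\begin{equation}\label{YD}(\pi^\sharp)^\gamma=\Ad U_{13}\circ(\pi^\gamma)^\sharp.\end{equation}

\begin{proposition}\label{fibre}
Assume \textup{(C)}. For a character $\chi$ of $(A+\CC1)\cap Z(M)$ let $A_\chi$ be the quotient of $A+\CC1$ by the ideal generated by $\ker\chi$.
\begin{enumerate}
\item $A_\chi$ is finite-dimensional, and $\chi\circ E$ defines a faithful state on it.
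\item If $q\in A\otimes M_n$ is a projection and $\varphi$ is a faithful positive functional on $M_n$, then the support projection of $E((\id\otimes\varphi)q)$ belongs to the $\mathrm C^*$-algebra generated by this element.
\end{enumerate}
\end{proposition}
\begin{proof}
On a block $B(H_z)$ of $M$ write $\tau_t=\Ad\rho_z^{it}$. After a flip, $\gamma$ is an action of $\GG$ on this block which is covariant for the scaling groups. Proposition \ref{coset}(3), for $\GG$ in place of $\hG$, shows that $E=\Tr(\rho_z\,\cdot)/\Tr\rho_z$ there. Hence $\theta=\chi\circ E$ is a KMS state: $\theta(aa')=\theta(a'\tau_{-i}(a))$ for analytic $a$. In particular $\theta$ is faithful on the von Neumann algebra $F$ of its GNS representation. As $\theta$ is $\gamma$-invariant, $\gamma$ extends to an action of $\GG$ on $F$, and this action is ergodic.

If $F\ne\CC$, then by Theorem \ref{strat} the image of $A$ contains an ideal $K(H_y)$. By the KMS condition, $\theta$ is a positive multiple of $\Tr(\rho_y\,\cdot)$ on this ideal. Thus both $\rho_y$ and $\rho_y^{-1}$ are of trace class, so $\dim H_y<\infty$. A von Neumann algebra which carries an ergodic action of a compact quantum group and has a finite-dimensional summand is finite-dimensional \cite[Theorem 3.4]{DKSS}. So $\dim F<\infty$. By \eqref{PP}, an element of $\mathcal A+\CC1$ which vanishes in $F$ vanishes in $A_\chi$. Hence $A_\chi=F$, which proves (1).

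By (1), the zero set of the continuous function $\chi\mapsto\chi E((\id\otimes\varphi)q)$ is the set of $\chi$ for which the image $q_\chi\in A_\chi\otimes M_n$ is zero. This set is also open, because $\|q_\chi\|\in\{0,1\}$ is upper semicontinuous in $\chi$. This proves (2).
\end{proof}

Put $\sigma_t=(\pi_t^\gamma)^\sharp$. By \eqref{YD} and Theorem \ref{strat}(1), $\ker\sigma_t=\ker\pi_t^\gamma$. This ideal is $\gamma$-stable, and it contains the same central elements of $M$ as $J_t$.

\begin{lemma}\label{slice}
Let $C\subset J_{t-1/2}$ be a $\gamma$-stable $\mathrm C^*$-subalgebra. Then $\sigma_t(C)$ is a $c_0$-sum of algebras of compact operators. In case \textup{(C)} it is a $c_0$-sum of finite-dimensional algebras with units in $\sigma_t(C\cap Z(M))$.
\end{lemma}
\begin{proof}
In case (Z), $\sigma_t$ vanishes on $J_t$, and Theorem \ref{strat}(2) applies. In case (C), the algebra $\sigma_t(C\cap Z(M))\cong\pi_t(C\cap Z(M))$ is the closed span of its minimal projections. Each of these has finite rank in $\pi_t$, so it cuts $\sigma_t(A)$ down to a quotient of a finite sum of algebras $A_\chi$. These summands exhaust $\sigma_t(C)$: by Proposition \ref{fibre}(1), each positive $a\in C$ lies in the ideal generated by $E(a)\in C$.
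\end{proof}

Coset functions are not integer valued in general. The following rigidity statement replaces integrality.

\begin{proposition}\label{finite}
Let $\kappa\in M_k$ be positive and invertible, and let $q\in A\otimes M_k$ be a projection fixed by $\tau_t\otimes\Ad\kappa^{-it}$. If $c=(\id\otimes\Tr(\kappa\,\cdot))q$ belongs to $Z(M)$, then $c$ has finite spectrum.
\end{proposition}
\begin{proof}
If $y$ is irreducible and $y(c)\ne0$, then $1=\|(y\otimes\id)q\|\le k\|\kappa^{-1}\|y(c)$. So if the spectrum is infinite, it contains distinct non-zero points $\lambda_n$ converging to some $\lambda\ne0$. We shall choose finite-dimensional irreducible representations $y_n$ with $y_n(c)=\lambda_n$ whose ultraproduct $y:A\to\prod_{\mathcal U}B(H_{y_n})$ has finite-dimensional range $F$. Here $\mathcal U$ is a free ultrafilter, and $F$ contains $1=y(c)/\lambda$.

In case (C) any choice works by Proposition \ref{fibre}, because $y$ sends central elements to scalars.

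In case (Z), let $t_n-\frac14$ be the infimum of the numbers $h_{y'}$ over the irreducible $y'$ with $y'(c)=\lambda_n$. Let $F_n$ be the quotient of $A$ defined by all representations $\pi$ with $\pi(c)=\lambda_n1$ and $\|h_\pi\|\le t_n$. It is a unital quotient of $J_{t_n-1/2}/J_{t_n}$, so it is finite-dimensional. Let $y_n$ be an irreducible representation of $F_n$. The kernel of $A\to F_n$ is $\gamma$-stable. Therefore the finite-dimensional space $S_n=\{v:b_v\text{ vanishes in }F_n\}^\perp$ reduces $X$. If $\Pi_l$ is the projection onto $S_1+\dots+S_l$, it follows that $b^*\Pi_lb\in A\cap Z(M)$. So $y(b^*\Pi_lb)$ is a scalar. Also $y(b_v)=0$ if $v$ is orthogonal to every $S_n$. Hence all irreducible representations $y'$ of $F$ have the same value $h_{y'}=\sup_ly(b^*\Pi_lb)$. By Theorem \ref{strat}(2), the unital algebra $F$ is finite-dimensional.

In both cases the spaces $\{v:y_n(b_v)=0\}^\perp$ are finite-dimensional and invariant under $(d_t)$. So $\tau$ acts on $F$, and $F$ is spanned by images of eigenvectors of $\tau$ in $A$. Choose matrix units of $F$ which are eigenvectors, lift them to eigenvectors in $A$, and apply $y_n$. The usual correction of approximate matrix units, by functional calculus and polar decomposition, preserves the eigenvalues. For $\mathcal U$-almost all $n$ we obtain unital $\tau$-equivariant $*$-homomorphisms $\iota_n:F\to B(H_{y_n})$ with $\lim_{\mathcal U}\|\iota_ny(a)-y_n(a)\|=0$ for all $a\in A$.

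The projections $(y_n\otimes\id)q$ and $(\iota_ny\otimes\id)q$ commute with $\rho_{y_n}^{-1}\otimes\kappa$, and for almost all $n$ their distance is less than $1$. They are then conjugate by a unitary commuting with $\rho_{y_n}^{-1}\otimes\kappa$. So the functional $\Tr((\rho_{y_n}^{-1}\otimes\kappa)\,\cdot)$ takes the same value on both. These values are $\lambda_n$ and $\lambda$, a contradiction.
\end{proof}

\section{The idempotent theorem}\label{S5}

We keep the setting of Section \ref{S4}. A projection $Q\in A$ is called \emph{admissible} if $Q\in\sZ$ in case (Z), and if $Q\in\sB\cap Z(M)$ in case (C). Note that $A(Q)\subset A$.

\begin{lemma}\label{step}
Let $\sigma=\sigma_t$, and let $Q\in J_{t-1/2}$ be admissible with $\sigma(Q)\ne0$. Let $D$ be the weak closure of $\sigma(A(Q))$. Then there are a non-zero $\alpha$-invariant projection $p\in D$ and a self-adjoint $c\in\sZ\cap A(Q)$ with finite spectrum such that $p\,\sigma(Q-c)=0$. In case \textup{(Z)}, $c$ is a spherical coset function.
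\end{lemma}
\begin{proof}
In this proof $b$, $u$ and $h$ refer to a frame of $Q$, central in case (Z). The results of Section \ref{S4} apply to $A(Q)$ and to $A(R(Q))$. By Lemma \ref{slice} and Remark \ref{disc}, $D$ is a discrete $\hG$-space, and $e=\sigma(Q)$ is the unit of a finite-dimensional summand.

The slices of $\alpha(e)$ generate $D$, so $x\mapsto xe$ is injective on $\alpha$-invariant elements. Hence $h_\sigma$ has finite spectrum. Let $s=\|h_\sigma\|$ and let $p$ be the spectral projection of $h_\sigma$ at $s$. The spectrum of $\sigma(u)$ can accumulate only at $0$. So the spectral projection $k$ of $\sigma(u)$ at $s$ equals $\sigma(g(u))$, for a continuous $g\ge0$ with $g(s)=1$ which is supported close to $s$.

In case (Z) put $f=k$. In case (C) let $f$ be the support of $\sigma(E(g(u)))$. In both cases $k\le f$, $Df$ is finite-dimensional, and $f$ is the image of an element of $A(Q)\cap Z(M)$. In case (C) this follows from Proposition \ref{fibre}(1) and Lemma \ref{slice}.

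\emph{Step 1: $c(e,f)$ is spherical and has finite spectrum.} Let $F=D(e\vee f)$. The kernel of $A(Q)\to F$ is $\gamma$-stable, so $\gamma$ descends to a homomorphism $F\to F\otimes N$. It is injective by the third property listed before \eqref{YD}. After a flip it makes $F$ a discrete $\GG$-space, with the same operators $\rho_y$, and it fixes $e$ and $f$. By Proposition \ref{coset}(3) for $\GG$, the functionals $m(e\sigma(\cdot))$ and $m(f\sigma(\cdot))$ on $A(Q)$ are $\gamma$-invariant. Apply them to the middle leg of \eqref{cent}, with $z$ a central preimage of $e$ or $f$. This shows that $c(e,e)$, $c(e,f)$ and $c(f,f)$ are central.

The entries of the projection $\alpha(e)(1\otimes f)\in M\otimes Df$ have the form $\eta^*Vv$. They are norm limits of elements $(\id\otimes\nu)\Delta(Q)$, so $R$ maps them into $A(R(Q))$. Proposition \ref{finite} applies to $(R\otimes\top)(\alpha(e)(1\otimes f))$, with $\kappa=\bigoplus_y\rho_y^\top$. It shows that $R(c(e,f))$, and hence $c(e,f)$, has finite spectrum.

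\emph{Step 2: the element $c_0=R\bigl((\id\otimes m)(\alpha(k)(1\otimes e))\bigr)$ belongs to $A(Q)$, and $\sigma(c_0)=ep$.} Let $y$ be the representation of $A(Q)$ on a block of $De$. The $y$-component of $\alpha(k)$ is $g(y^\sharp(u))$. Choose an orthonormal basis $(e_i)$ of the finite-dimensional space $\{v:y(b_v)=0\}^\perp$ consisting of eigenvectors of $(d_t)$. Then $y^\sharp(u)=\sum_i\xi^*Ve_i\otimes y(b_i)$, and \eqref{sym} gives
\[K_y:=(R\otimes\top)y^\sharp(u)=\sum_i\tau_{i/2}(b_i^*)\otimes y(b_i)^\top=\sum_ib_i^*\otimes\bigl(\rho_y^{1/2}y(b_i)\rho_y^{-1/2}\bigr)^\top.\]
The spectrum of this self-adjoint element is contained in that of $\sigma(u)$. Thus $q_y=g(K_y)$ is a projection in $A(Q)\otimes B(\bar H_y)$, and
\begin{equation}\label{c0}c_0=\sum_y(\id\otimes\Tr(\rho_y^\top\,\cdot))q_y\in A(Q).\end{equation}
On $H_\sigma\otimes\bar H_y=B(H_y,H_\sigma)$ the operator $(\sigma\otimes\id)K_y$ acts by
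\[T\longmapsto\sum_i\sigma(b_i)^*\,T\rho_y^{1/2}\,y(b_i)\,\rho_y^{-1/2}.\]
By Lemma \ref{scalar}(2), its eigenspace at $s$ is zero if $h_y<s$. If $h_y=s$, it consists of the operators $T'\rho_y^{-1/2}$, where $T'$ intertwines $y$ and $\sigma$. In that case $(\sigma\otimes\id)q_y$ is the rank one projection in $B(H_y)\otimes B(\bar H_y)$ onto the unit vector $\rho_y^{-1/2}$. The map $\id\otimes\Tr(\rho_y^\top\,\cdot)$ sends it to the unit of $B(H_y)$. Therefore $\sigma(c_0)=ep$.

In case (Z) we have $c_0=R(c(f,e))=c(e,f)$, and we take $c=c_0$.

\emph{Step 3: case \textup{(C)}.} Let $c$ be the support of $E(c_0)$, that is, the central support of $c_0$ in $M$. By \eqref{c0} and Proposition \ref{fibre}(2), $c\in A(Q)$. From $c_0c=c_0$ we get $ep\le\sigma(c)$. The element $c_0(1-Q)$ lies in the $\gamma$-stable ideal $\ker\sigma$, and hence so do $E(c_0)(1-Q)$ and $c(1-Q)$. Thus $ep\le\sigma(c)\le e$, and $p\,\sigma(Q-c)=0$.

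Let $z$ be a minimal central projection of $M$. By \eqref{YD}, the homomorphism $a\mapsto\alpha(\sigma(a))(z\otimes e)$ on $A(Q)$ has a $\gamma$-stable kernel. So if $\alpha(k)(z\otimes e)=0$, then $\alpha(f)(z\otimes e)=0$. The converse holds because $k\le f$. Consequently $R(c)$ is the support of $c(f,e)$, and $c$ is the support of $c(e,f)$. By Step 1, $c$ is a polynomial in $c(e,f)$, and so $c\in\sZ$ by Proposition \ref{coset}(2).
\end{proof}

\begin{proof}[Proof of Theorems \ref{B} and \ref{C}]
Sufficiency in both theorems is Proposition \ref{coset}(2). For necessity, let $\mathscr C$ be the linear span of the spherical coset functions in case (Z), and let $\mathscr C=\sZ$ in case (C). We show that $P\in\mathscr C$. In case (Z) this is Theorem \ref{B}. In case (C) it reduces Theorem \ref{C} to Theorem \ref{B}.

Consider the assertion that every admissible $Q\in J_t$ belongs to $\mathscr C$. It is trivial for large $t$, and for $t<1$ it covers $P$. Assume it for $t$, put $\sigma=\sigma_t$, and let $Q\in J_{t-1/2}$ be admissible. Denote by $z_Q$ the unit of the weak closure of $\sigma(A(Q))$. Let $n(Q)$ be the dimension of the algebra of $\alpha$-invariant elements of $z_Q\sigma(A)''z_Q$. The map $x\mapsto x\sigma(Q)$ is injective on this algebra, and the unital algebra $\sigma(AQ)$ is finite-dimensional by Lemma \ref{slice}. So $n(Q)<\infty$, and we use induction on $n(Q)$.

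If $n(Q)=0$, then $\sigma(Q)=0$. So $Q\in J_t$ and $Q\in\mathscr C$. Otherwise take $p$ and $c\in\mathscr C$ from Lemma \ref{step}. The central element $Q-c$ has finite spectrum. Write $Q-c=\sum_j\lambda_jQ_j$, with distinct $\lambda_j\ne0$ and spectral projections $Q_j$. Each $Q_j$ is a polynomial in $Q-c$ without constant term. Hence $Q_j$ is admissible, lies in $A(Q)\subset J_{t-1/2}$, and satisfies $p\,\sigma(Q_j)=0$. Since $p$ is $\alpha$-invariant, it annihilates $\sigma(A(Q_j))$. Thus $z_{Q_j}\le z_Q-p$ and $n(Q_j)<n(Q)$. By induction every $Q_j$ belongs to $\mathscr C$, and so does $Q$.
\end{proof}

We end by showing that compactness is needed in Theorem \ref{C}. The example rests on Leinert's free sets \cite{Le}.

\begin{example}\label{tree}
Let $G=\mathbb Z\wr\mathbb Z$ and $H=\bigoplus_{n\ge0}\mathbb Z\subset G$. Let $t\in G$ be the shift with $t^{-1}Ht\subset H$. Put
\[\Sigma=tH\sqcup Ht^{-1}=HtH\cup Ht^{-1}H.\]
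The relation $g^{-1}g'\in\Sigma$ makes $G/H$ a regular tree of countably infinite degree. The free group $\mathbb F_\infty$ acts simply transitively on its vertices, as on its Cayley graph. Identify $G$ with $G/H\times H$ as a set, so that $\mathbb F_\infty$ acts on $G$ and preserves the relation. Let $\mathcal G$ be the group of permutations of $G$ generated by $\mathbb F_\infty$ and the left translations, and let $\Lambda$ be the stabilizer of the identity.

Then $\mathcal G=G\Lambda$ and $G\cap\Lambda=\{1\}$. Write $\ell g=(\ell\cdot g)(\ell|g)$ for $\ell\in\Lambda$ and $g\in G$. Let $\hG$ be the bicrossed product \cite{VV} of this matched pair. Thus $M=\ell^\infty(G)\rtimes\Lambda$, the comultiplication extends that of $\ell^\infty(G)$, and $\Delta(\lambda_\ell)=\sum_g\delta_{\ell\cdot g}\lambda_\ell\otimes\lambda_{\ell|g}$. The projection $P=1_\Sigma$ is $\Lambda$-invariant and hence central. It is a sum of two cosets, so $P\in\sB$. We claim that $P\notin\sZ$.

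The canonical expectation $E_0:M\to\ell^\infty(G)$ satisfies $(E_0\otimes E_0)\Delta=\Delta E_0$. So it turns a corepresentation into a multiplicative map from $G$ to contractions, which is the sum of a unitary representation and a zero map. Hence $E_0$ sends central elements $\xi^*V\xi$ to $\Lambda$-invariant positive definite functions on $G$. These lift to positive definite functions on $\mathcal G$. If $P$ belonged to $\sZ$, the characteristic function of the words of length one would therefore be a coefficient $\langle\eta,\pi(\cdot)\xi\rangle$ of a unitary representation of $\mathbb F_\infty$.

Let $T$ be a weak cluster point of the sequence $\pi(g_n)$, where the $g_n$ are the free generators. Iterated limits give $\langle\eta,T\xi\rangle=1$ and $\langle\eta,T(T^*T)^n\xi\rangle=0$ for $n\ge1$. But $T$ lies in the closed linear span of the operators $T(T^*T)^n$, $n\geq1$, a contradiction. Thus $P$ is the Fourier transform of a central idempotent functional which is not a linear combination of central states.
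\end{example}

\end{document}
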